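\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curves and line bundles on Richardson varieties]{Dual bases of curves and line bundles on projected Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

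\begin{abstract}
Let $\Pi\subseteq G/P$ be a projected Richardson variety, in any characteristic. We prove that the effective classes in $A_1(\Pi)$ form a free commutative monoid, generated by explicit torus-invariant curves, and that the dual basis is a basis of $\Pic(\Pi)$ consisting of globally generated line bundles. In particular $A_1(\Pi)$ is torsion-free, the degree pairing is perfect, and the nef cone is simplicial and unimodular. Every ample line bundle embeds $\Pi$ as a projectively normal variety. For a Richardson variety, the Picard number is given by the second coefficient of the $R$-polynomial.
\end{abstract}

\maketitle

Curves and line bundles on a Schubert variety are governed by a pair of dual bases. Every curve is rationally equivalent to a unique nonnegative combination of Schubert curves, and the dual basis of the Picard group consists of globally generated line bundles coming from fundamental weights \cite{mathieu,brion}.

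On a Richardson variety $X\subseteq G/P$, no such description can be inherited from the ambient space, since $\Pic(X)$ may have larger rank than $\Pic(G/P)$. The aim of this note is to show that dual bases with the same properties exist all the same. They exist on every projected Richardson variety $\Pi$, that is, on the image in $G/P$ of any Richardson variety in $G/B$.

The closest earlier results are due to Anderson and Payne and to Buch. Anderson and Payne \cite{ap} proved that the degree map $\Pic(\Pi)\to A_1(\Pi)^\vee$ is injective, and that it is bijective outside a finite set of positive characteristics depending on $\Pi$. Their theorem does not determine the rank of these groups, the torsion of $A_1(\Pi)$, or the effective and nef classes. Buch \cite{buch} computed both groups for Richardson varieties in cominuscule flag varieties, which are products of varieties of Picard number one. He also announces an extension to positroid varieties, joint with Almousa and Huang.

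\medskip

We work over an algebraically closed field $\kk$ of arbitrary characteristic. For a projective variety $X$, let $A_1^+(X)\subseteq A_1(X)$ be the monoid of rational equivalence classes of effective $1$-cycles.

\begin{theorem}\label{t.main}
Let $\Pi$ be a projected Richardson variety. There are one-dimensional projected Richardson varieties $\Gamma_1,\dots,\Gamma_r\subseteq\Pi$ and globally generated line bundles $\cL_1,\dots,\cL_r$ on $\Pi$ such that $\deg(\cL_i|_{\Gamma_j})=\delta_{ij}$ and
\[
A_1(\Pi)=\bigoplus_{i=1}^r\Z\,[\Gamma_i],\qquad
A_1^+(\Pi)=\bigoplus_{i=1}^r\Z_{\ge0}\,[\Gamma_i],\qquad
\Pic(\Pi)=\bigoplus_{i=1}^r\Z\,[\cL_i].
\]
\end{theorem}

The middle equality determines both bases up to order. The curves, and hence $r$, are computed by a greedy rule in the Weyl group that does not involve $\kk$; see Proposition~\ref{p.rule} and \S\ref{s.main}. In these coordinates, the positivity properties of line bundles are the same as on a Schubert variety.

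\begin{theorem}\label{t.positive}
Let $\cL=\bigotimes_i\cL_i^{\otimes a_i}$ be a line bundle on $\Pi$.
\begin{enumerate}
\item[(a)] $\cL$ is nef if and only if all $a_i\ge0$. In that case it is globally generated, its higher cohomology vanishes, and for every nef $\cL'$ the map
\[
H^0(\Pi,\cL)\otimes H^0(\Pi,\cL')\to H^0(\Pi,\cL\otimes\cL')
\]
is surjective.
\item[(b)] $\cL$ is ample if and only if all $a_i>0$. In that case it is very ample and the embedding is projectively normal.
\end{enumerate}
\end{theorem}

Vanishing and projective normality were known for restrictions of ample line bundles on $G/P$ \cite{bl,ll,kls}. These are in general only a part of the ample cone of $\Pi$; see Remark~\ref{r.example}.

For Richardson varieties there is a closed formula for $r$. Let $u\le v$ be minimal coset representatives, and write
\[
X_u^v=\overline{B^-uP/P}\cap\overline{BvP/P},\qquad (X_u^v)^\circ=B^-uP/P\cap BvP/P .
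\]
The number of $\F_q$-points of $(X_u^v)^\circ$ is a polynomial $R^P_{u,v}(q)$ \cite{deodhar}. For $P=B$ it is the $R$-polynomial of Kazhdan and Lusztig \cite{kl}.

\begin{theorem}\label{t.rank}
Let $X=X_u^v\subseteq G/P$ have dimension $n$ and Picard number $r$. Then $\Pic(X)\cong\O(X^\circ)^\times/\kk^\times$, and
\[
R^P_{u,v}(q)=q^n-r\,q^{n-1}+\cdots .
\]
\end{theorem}

Thus for $P=B$ the Picard number is the $d$-invariant $d_{u,v}$. By a theorem of Barkley, Gaetz and Lam \cite{bgl}, it depends only on the poset $[u,v]$.

Our construction works over the integral model $\Pi_\Z$ of \cite[\S5]{ap}, so it also yields \cite[Conjecture~4]{ap}.

\begin{corollary}\label{c.integral}
There are line bundles on $\Pi_\Z$ that restrict to $\cL_1,\dots,\cL_r$ on every geometric fiber.
\end{corollary}

We deduce Theorem~\ref{t.main} from the same statement for brick manifolds, a class of smooth varieties that includes the Brion resolutions of Richardson varieties.

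\begin{theorem}\label{t.brick}
For every brick manifold $Z$, the monoid $A_1^+(Z)$ is generated by a basis of $A_1(Z)$ consisting of one-dimensional strata. There is a dual basis of $\Pic(Z)$, and its members are globally generated.
\end{theorem}

The analogue for Bott--Samelson varieties is due to Lauritzen and Thomsen \cite{lt}. For the toric brick manifolds of generalized associahedra, simpliciality of the nef cone is known in the language of type cones \cite{pppp,jls}. In general, a brick manifold parametrizes chains of flags, and we show that an indecomposable curve class is determined by the first flag that moves along it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brick manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We may take $G$ semisimple and simply connected. Let $T=B\cap B^-$, let $U\subset B$ be the unipotent radical, and write $U_\beta$ for the root subgroups. Elements of the Weyl group $W$ are identified with $T$-fixed points of $G/B$. We identify $A_1(G/B)$ with the coroot lattice, so that for a positive root $\theta$ the $T$-invariant curve joining $x$ and $xs_\theta$ has class $\theta^\vee$. The line bundle $\O(\lambda)$ has degree $\langle\lambda,\theta^\vee\rangle$ on this curve.

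Let $Q=(\alpha_1,\dots,\alpha_m)$ be a word in the simple roots, with reflections $s_k$ and minimal parabolic subgroups $P_{\alpha_k}$. The Bott--Samelson variety $M=M(Q)$ consists of the chains $(b_0,\dots,b_m)$ in $G/B$ such that $b_0=e$ and $b_{k-1},b_k$ have the same image in $G/P_{\alpha_k}$. Let $\pi_k$ be the projection to $b_k$, and let $D_k$ be the divisor $\{b_{k-1}=b_k\}$. The {\it brick manifold} \cite{escobar} is
\[
Z=Z(Q)=\pi_m^{-1}(w_0).
\]
It is nonempty exactly when $Q$ contains a reduced word for $w_0$, which we assume. The restriction of $D_k$ to $Z$, which may be empty, is also written $D_k$. The next lemma collects standard facts; compare \cite{escobar,ap,bgs}.

\begin{lemma}\label{l.basic}
The variety $Z$ is smooth, projective, irreducible and rational, of dimension $n=m-\ell(w_0)$. Moreover:
\begin{enumerate}
\item[(a)] $\partial Z=\sum D_k$ is an anticanonical divisor with simple normal crossings, and $\bigcap_{k\in J}D_k$ is the brick manifold of the word obtained by deleting the positions in $J$.
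\item[(b)] The $D_k$ generate $\Pic(Z)$, and numerical equivalence on $Z$ agrees with rational equivalence.
\item[(c)] For every $l$, there is an ample divisor $\sum_{k\ne l}a_kD_k$ with all $a_k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $M$ is a tower of $\P^1$-bundles, and the $D_k$ are pulled back from sections. So they have simple normal crossings and generate $\Pic(M)$, and $\sum a_kD_k$ is ample for $a_1\gg a_2\gg\dots\gg a_m>0$. Also $\omega_M^{-1}=\O(\sum D_k)\otimes\pi_m^*\O(\rho)$ \cite[Proposition~2.2.2]{bk}. The action of $U$ identifies $U\times Z$ with an open subset of $M$, compatibly with the $D_k$. This gives smoothness, irreducibility, the dimension, (a), and the first half of (b).

Since $Z^T$ is finite, $Z$ has a Bia\l ynicki-Birula paving by affine spaces. Hence it is rational, and the class of the diagonal has the form $\sum p_i\times q_i$ with integral cycle classes $p_i,q_i$ \cite[\S1]{ap}. Every cycle class then satisfies $c=\sum\deg(c\cdot p_i)\,q_i$, which proves the rest of (b).

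For (c), cut a chain between $b_{l-1}$ and $b_l$ and translate the second half by $w_0$. This embeds $Z$ in $M(\alpha_1,\dots,\alpha_{l-1})\times M(\alpha_m,\dots,\alpha_{l+1})$, and we restrict ample divisors of the above form.
\end{proof}

For $c\in A_1(Z)$ put $\gamma_k(c)=\pi_{k*}c$, so that $\gamma_0=\gamma_m=0$. We claim that
\begin{equation}\label{e.gamma}
\gamma_k(c)=s_k\gamma_{k-1}(c)+(D_k\cdot c)\,\alpha_k^\vee .
\end{equation}
Indeed, let $\omega$ be the fundamental weight of $\alpha_k$. The diagonal of $G/B\times_{G/P_{\alpha_k}}G/B$ has class $\O(\alpha_k-\omega)\boxtimes\O(\omega)$, as one sees by restricting to the diagonal and to a fiber of the first projection. Since $\gamma_k-\gamma_{k-1}$ is a multiple of $\alpha_k^\vee$, \eqref{e.gamma} follows. By Lemma~\ref{l.basic}(b), {\it the sequence $(\gamma_k(c))_k$ determines $c$}. The {\it start} of a nonzero class $c$ is the least $k$ with $\gamma_k(c)\ne0$.

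The nonempty intersections of the $D_k$ are the {\it strata}. Those of dimension zero and one are {\it vertices} and {\it edges}. Their combinatorics is that of facets and flips in a subword complex \cite{cls}. A vertex is a sequence $x=(x_0,\dots,x_m)$ in $W$, from $e$ to $w_0$, such that for each $k$ either $x_k=x_{k-1}$ or $x_k=x_{k-1}s_k>x_{k-1}$. In the first case we say that $x$ {\it rests} at $k$. In the second, $x$ {\it crosses} the positive root $x_{k-1}\alpha_k$ at $k$. Each positive root is crossed exactly once.

Suppose $x$ rests at $k$, and put $\beta=x_k\alpha_k$. Let $k'$ be the position where $x$ crosses $\pm\beta$, and write $\{k,k'\}=\{i<j\}$. Then $x_i\alpha_i=x_{j-1}\alpha_j=\beta$, and $x_l^{-1}\beta>0$ for $i\le l<j$. Moving $x_i,\dots,x_{j-1}$ simultaneously by $U_{-\beta}$, and fixing the other flags, sweeps out a dense subset of an edge $C(x,k)\cong\P^1$. Every edge arises in this way. The tangent weight of $C(x,k)$ at $x$ is $-\beta$. Its other fixed point $x'$ has $x'_l=s_\beta x_l$ for $i\le l<j$, and is a vertex resting at $k'$ instead of $k$. For $C=C(x,k)$ we have
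\begin{equation}\label{e.edge}
\gamma_l(C)=x_l^{-1}\beta^\vee\quad\text{for } i\le l<j,\qquad \gamma_l(C)=0\quad\text{otherwise}.
\end{equation}
So $C$ has start $i$, and \eqref{e.gamma} gives
\begin{equation}\label{e.int}
D_l\cdot C=\begin{cases}
1&\text{if } l=i\text{ or }l=j,\\
\langle x_l\alpha_l,\beta^\vee\rangle&\text{if } i<l<j\text{ and $x$ rests at $l$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Indecomposable curves on brick manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A nonzero class in $A_1^+(Z)$ is {\it indecomposable} if it is not a sum of two nonzero effective classes. Such classes generate $A_1^+(Z)$, by induction on the degree. Any effective cycle in an indecomposable class is an integral curve. We will use the following fact \cite{hirschowitz}: if a connected solvable group acts on a projective variety, every effective cycle is rationally equivalent to an invariant effective cycle.

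We first treat classes with start $1$. Put $\alpha=\alpha_1$, and note that $D_1$ is the fiber over $e$ of $\pi_1\colon Z\to P_\alpha/B\cong\P^1$.

\begin{lemma}\label{l.edge}
Every indecomposable class $c$ with start $1$ equals $[C(x,1)]$ for some vertex $x\in D_1$.
\end{lemma}

\begin{proof}
Since $\gamma_1(c)\neq0$, the map $\pi_1$ is onto $\P^1$ and $D_1$ is nonempty. We use induction on $n=\dim Z$, the case $n=1$ being clear. If a curve of class $c$ lies in some $D_k$, then $k\ge2$. Its class on the brick manifold $D_k$ is indecomposable with start $1$, and we are done. So suppose that $n\ge2$ and that no curve of class $c$ lies in $\partial Z$. Then all $D_k\cdot c\ge0$, and $d=\sum_{k\ge2}D_k\cdot c$ is positive by Lemma~\ref{l.basic}(c).

The group $U_{-\alpha}$ preserves $P_\alpha/B$ and fixes $w_0$, so it acts on $Z$ by translating $b_1,\dots,b_m$. Represent $c$ by an invariant curve. This curve is the closure of the orbit of a point of $D_1$, so it is a section of $\pi_1$. Hence $D_1\cdot c=1$, and every curve of class $c$ is a section.

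The sections of class $c$ form an open subscheme $H$ of the Hilbert scheme. It is projective: a flat limit has cycle class $c$, so its cycle is a section, and comparing Hilbert polynomials shows that the limit is that section. The Euler characteristic of the normal bundle bounds its dimension from below \cite[\S I.2]{kollar}:
\[
\dim H\ge -K_Z\cdot c+n-3=d+n-2 .
\]
Evaluation at $e$ is a finite morphism $H\to D_1$. Indeed, by the rigidity lemma, a complete connected family of maps $\P^1\to Z$ that agree at one point is constant. As $D_1$ is irreducible of dimension $n-1$, it follows that $d=1$ and that $H\to D_1$ is surjective.

Since $n\ge 2$, the divisor $D_1$ contains an edge $C(x,k)$, so it meets two different divisors $D_k$ and $D_{k'}$ with $k,k'\ge2$. Because $d=1$, one of them has degree zero on $c$. A curve of class $c$ through a point where this divisor meets $D_1$ must lie in the divisor, a contradiction.
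\end{proof}

\begin{lemma}\label{l.flip}
Let $x\in D_1$ be a vertex resting at $k\ge2$, and suppose $\langle x_k\alpha_k,\alpha^\vee\rangle\ge0$. If $x'$ is the other vertex of $C(x,k)$, then $[C(x,1)]-[C(x',1)]\in A_1^+(Z)$.
\end{lemma}

\begin{proof}
Let $S$ be the stratum defined by the rests of $x$ other than $1$ and $k$. It is a smooth rational surface, containing $C=C(x,1)=S\cap D_k$ and $C'=C(x',1)=S\cap D_{k'}$. Put $\beta=x_k\alpha_k$, and let $j$ be the position where $x$ crosses $\alpha$. By \eqref{e.int}, the self-intersection $C^2=D_k\cdot C$ is $0$ or $\langle\beta,\alpha^\vee\rangle$, and $C\cdot C'=D_{k'}\cdot C$ vanishes unless $k'=j$. If $k'=j$, then $\beta=\alpha$ and $k<j$, so $C^2=2$ and $C\cdot C'=1$. In all cases $C^2\ge C\cdot C'\ge0$. Since $H^1(S,\O_S)=0$,
\[
h^0(S,\O_S(C))=C^2+2>C\cdot C'+1=h^0(C',\O_{C'}(C)).
\]
So some member of $|C|$ contains $C'$.
\end{proof}

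When $D_1$ is nonempty, define the {\it greedy vertex} $z\in D_1$ from left to right, beginning with $z_0=z_1=e$. If only one of resting and crossing at $k$ can be completed to a vertex, take that one. If both can, cross exactly when $\langle z_{k-1}\alpha_k,\alpha^\vee\rangle\ge0$.

\begin{proposition}\label{p.first}
If $D_1$ is nonempty, then $[C(z,1)]$ is the unique indecomposable class with start $1$. Otherwise there is no such class.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma~\ref{l.edge}. Assume $D_1\ne\emptyset$, and consider the regular cocharacter $\eta=N\alpha^\vee+2\rho^\vee$ with $N\gg0$. Suppose that a vertex $x\in D_1$ rests at some $k\ge2$ with $\langle x_k\alpha_k,\eta\rangle>0$. Then Lemma~\ref{l.flip} applies. Passing from $x$ to $x'$ strictly decreases $\sum_l\langle x_l\rho,\eta\rangle$, because each $x_l\rho$ that changes loses a positive multiple of $x_k\alpha_k$.

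After finitely many such steps we reach a vertex $y$ at which all the tangent weights $-y_k\alpha_k$ of $D_1$ are positive on $\eta$. Then $y=\lim_{t\to0}\eta(t)p$ for a general $p\in D_1$, so $y$ does not depend on $x$. Thus $[C(x,1)]-[C(y,1)]$ is effective for every vertex $x\in D_1$. By Lemma~\ref{l.edge}, any indecomposable class with start $1$ equals $[C(y,1)]$. There is such a class, since some indecomposable summand of $[C(y,1)]$ has start $1$.

It remains to see that $y=z$. In the embedding of $G/B$ by $\O(\rho)$, the limit as $t\to0$ picks out the component of lowest $\eta$-weight. So all coordinates of weight less than $\langle y_k\rho,\eta\rangle$ vanish on $\pi_k(D_1)$. Hence, for each $k$ separately, $y$ minimizes $\langle x_k\rho,\eta\rangle$ among vertices $x\in D_1$. Crossing a positive root $\beta$ lowers this quantity by $\langle\beta,\eta\rangle$, which is positive exactly when $\langle\beta,\alpha^\vee\rangle\ge0$. Therefore $y$ obeys the greedy rule.
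\end{proof}

Other starts are handled by rotating the word, an operation familiar from subword complexes \cite{cls}. Put $\alpha^*=-w_0\alpha$ and $Q^+=(\alpha_2,\dots,\alpha_m,\alpha_1^*)$. The varieties $Z(Q)$ and $Z(Q^+)$ need not be isomorphic, but they share a face of the monoid of curves.

\begin{lemma}\label{l.rotate}
The rule $\gamma_k(c^+)=\gamma_{k+1}(c)$, for $0\le k<m$, defines an isomorphism of monoids
\[
\{c\in A_1^+(Z(Q)):\gamma_1(c)=0\}\;\cong\;\{c^+\in A_1^+(Z(Q^+)):\gamma_{m-1}(c^+)=0\}.
\]
The class $c$ is indecomposable if and only if $c^+$ is. If $c^+$ is the class of an edge, then so is $c$.
\end{lemma}

\begin{proof}
Let $Y$ be the variety of chains $(b_1,\dots,b_m)$ of type $(\alpha_2,\dots,\alpha_m)$ with $b_1\in P_\alpha/B$ and $b_m\in w_0P_{\alpha^*}/B$. Inside $Y$ we have $Z(Q)=\{b_m=w_0\}$ and $Z(Q^+)=\{b_1=e\}$. The group generated by $U_{\pm\alpha}$ acts on $Y$, and it acts transitively on each of the two lines. So an irreducible curve in $Y$ on which $b_1$ and $b_m$ are constant can be translated into either brick manifold, without changing its pushforwards to $G/B$. Since the sequences $(\gamma_k)$ determine classes, this gives the isomorphism. It respects indecomposability because the condition $\gamma_k=0$ passes to effective summands.

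Translation preserves the conditions $b_{k-1}=b_k$ for $2\le k\le m$. A curve in the last boundary divisor of $Z(Q^+)$ needs no translation, and lies in the first boundary divisor of $Z(Q)$. Hence a curve contained in $n-1$ boundary divisors is sent to another such curve.
\end{proof}

Applying Lemma~\ref{l.rotate} $i-1$ times and then Proposition~\ref{p.first}, we obtain the following description of all indecomposable classes.

\begin{proposition}\label{p.rule}
For each $i$ there is at most one indecomposable class on $Z(Q)$ with start $i$, and it is represented by an edge $C_i$. It exists exactly when the word
\[
(\alpha_i,\dots,\alpha_m,\alpha_1^*,\dots,\alpha_{i-1}^*)
\]
has a vertex resting at its first position, and its greedy vertex $z$ crosses $\alpha_i$ at a position $j\le m-i+1$. In that case $\gamma_{i-1+l}(C_i)=z_l^{-1}\alpha_i^\vee$ for $1\le l<j$, and all other $\gamma_k(C_i)$ vanish.
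\end{proposition}

Let $I$ be the set of those $i$ for which $C_i$ exists.

\begin{corollary}\label{c.basis}
The classes $[C_i]$, $i\in I$, form a basis of $A_1(Z)$ and generate $A_1^+(Z)$. There is a dual basis $L_i=\O(\sum_{k\in I}n_{ik}D_k)$ of $\Pic(Z)$, and neither $I$ nor the integers $n_{ik}$ depend on $\kk$.
\end{corollary}

\begin{proof}
The $[C_i]$ generate the monoid, and hence the group. By \eqref{e.int}, the matrix $(D_k\cdot C_i)_{k,i\in I}$ is unitriangular. It is independent of $\kk$ by Proposition~\ref{p.rule} and \eqref{e.gamma}. Its inverse gives line bundles $L_i$ with $L_i\cdot C_j=\delta_{ij}$, so the $[C_i]$ are independent. Any line bundle $L$ is numerically equivalent to $\bigotimes L_i^{\otimes (L\cdot C_i)}$, and hence isomorphic to it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nef line bundles on brick manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

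The $L_i$ are nef, so Theorem~\ref{t.brick} will follow once we know that nef line bundles on $Z$ are globally generated. We begin with a vanishing statement, proved by the usual methods for Bott--Samelson varieties \cite{bk}. Rational coefficients are allowed for use in \S\ref{s.normal}.

\begin{lemma}\label{l.vanish}
Let $E=\sum\mu_kD_k$ be a nef $\Q$-divisor on $Z$. Then $\O(\fl E)$ has no higher cohomology. If $\mu_l\in\Z$, the same holds for $\O(\fl E-D_l)$.
\end{lemma}

\begin{proof}
Let $A$ be the ample divisor of Lemma~\ref{l.basic}(c), with $l$ arbitrary in the first case. For small rational $\epsilon>0$, the divisors $E+\epsilon A\pm\epsilon^2D_l$ are ample and have no integral coefficient. They round down to the two divisors in question. So it suffices to prove the first assertion when $E$ is ample and no $\mu_k$ is an integer.

In characteristic zero, $\fl E\sim K_Z+\lceil E\rceil$ and Kawamata--Viehweg vanishing applies. In characteristic $p$, the anticanonical divisor $\partial Z$ has $n$ components meeting transversally at a vertex. Hence $Z$ is Frobenius split along $(p-1)\partial Z$ \cite[Proposition~1.3.11, Theorem~1.4.10]{bk}. Iterating, $\O_Z\to F^a_*\O_Z((q-1)\partial Z)$ splits for all $q=p^a$. Since
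\[
0\le\fl{qE}-q\fl E\le(q-1)\partial Z,
\]
the sheaf $\O(\fl E)$ is a direct summand of $F^a_*\O(\fl{qE})$. For large $q$, the latter has no higher cohomology by Serre vanishing.
\end{proof}

\begin{proposition}\label{p.gg}
Every nef line bundle $L$ on $Z$ is globally generated.
\end{proposition}

\begin{proof}
We use a variant of Castelnuovo--Mumford regularity on the tower $M$. Write $D_J=\sum_{k\in J}D_k$. We first claim that
\begin{equation}\label{e.reg}
H^i(Z,L(-D_J))=0\quad\text{whenever } i\ge|J|\ge1.
\end{equation}
For $|J|=1$ this is Lemma~\ref{l.vanish}. For $J=J'\sqcup\{l\}$ it follows by induction on $|J|$ from
\[
0\to L(-D_J)\to L(-D_{J'})\to L(-D_{J'})|_{D_l}\to0,
\]
because $D_l$ is empty or a brick manifold.

Fix $p=(p_0,\dots,p_m)\in Z$, and let $M_l\subseteq M$ be the locus where $b_k=p_k$ for all $k\le l$. Thus $M_0=M$ and $M_m=\{p\}$. Both $M_l$ and $D_l\cap M_{l-1}$ are fibers of the map $M_{l-1}\to\P^1$ given by $b_l$, so there are exact sequences
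\[
0\to\O_{M_{l-1}}(-D_l)\to\O_{M_{l-1}}\to\O_{M_l}\to0.
\]
Regard $L$ as a sheaf on $M$, and put $K_l=L\otimes^{\mathbf L}_{\O_M}\O_{M_l}$. We obtain exact triangles $K_{l-1}(-D_l)\to K_{l-1}\to K_l$. Starting from \eqref{e.reg}, induction on $l$ gives
\[
\mathbb H^i(M,K_l(-D_J))=0\quad\text{for } J\subseteq\{l+1,\dots,m\}\text{ and } i\ge|J|\ge1.
\]
In particular $\mathbb H^1(K_{l-1}(-D_l))=0$, so each $\mathbb H^0(K_{l-1})\to\mathbb H^0(K_l)$ is surjective. The composite of these maps is the evaluation $H^0(Z,L)\to L\otimes\kk(p)$.
\end{proof}

Together with Corollary~\ref{c.basis}, this proves Theorem~\ref{t.brick}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{s.main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Choose a Richardson variety $X_u^v\subseteq G/B$ mapping birationally onto $\Pi$. Let $Q$ be a reduced word for $v$ followed by a reduced word for $u^{-1}w_0$. Then $\pi_{\ell(v)}\colon Z(Q)\to X_u^v$ is the Brion resolution, and we write $f\colon Z\to\Pi$ for the composite map. The variety $\Pi$ is normal and $Rf_*\O_Z=\O_\Pi$; see \cite[\S4]{kls} or \cite[\S2]{ap}.

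By the description of edges, $f$ either contracts $C_i$ or maps it isomorphically onto a curve $\Gamma_i$. The second case occurs exactly for $i$ in
\[
I_\Pi=\{i\in I:\gamma_{\ell(v)}(C_i)\text{ is neither zero nor a coroot of the Levi factor of }P\}.
\]
For such $i$, the two vertices of $C_i$ have numbers of crossings up to position $\ell(v)$ that differ by one. So $\pi_{\ell(v)}(C_i)$ is a Richardson curve, and $\Gamma_i$ is a projected Richardson curve.

\begin{proof}[Proof of Theorem~\ref{t.main}]
We first show that $f_*\colon A_1^+(Z)\to A_1^+(\Pi)$ is surjective. It suffices to lift a $T$-invariant curve $\overline{Tp}\subseteq\Pi$ birationally. The stabilizer of $p$ is $\ker\beta$ for some root $\beta$. By Borel's theorem, the codimension-one subtorus $T'\subseteq\ker\beta$ fixes a point $\tilde p\in f^{-1}(p)$. The $T'$-fixed locus in $G/B$ is a union of curves on which $T$ acts through $\pm\beta$. So the whole group scheme $\ker\beta$ fixes every coordinate of $\tilde p$, and $T\tilde p\to Tp$ is an isomorphism. By Corollary~\ref{c.basis}, the classes $[\Gamma_i]$ with $i\in I_\Pi$ therefore generate $A_1^+(\Pi)$ and $A_1(\Pi)$.

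Let $C\subseteq Z$ be a curve contracted by $f$, and write $[C]=\sum a_j[C_j]$ with $a_j\ge0$. Intersecting with the pullback of an ample class shows that $a_j=0$ for $j\in I_\Pi$. Thus $L_i\cdot C=0$ for $i\in I_\Pi$. By Proposition~\ref{p.gg}, such an $L_i$ defines a morphism to projective space, and this morphism is constant on the connected fibers of $f$. As $f_*\O_Z=\O_\Pi$, it factors through $\Pi$ \cite[Lemme~8.11.1]{ega}. So $L_i=f^*\cL_i$ for a globally generated line bundle $\cL_i$ on $\Pi$.

We have $\deg(\cL_i|_{\Gamma_j})=L_i\cdot C_j=\delta_{ij}$, so the generators $[\Gamma_j]$ form a basis. For any line bundle $\cL$ on $\Pi$, the pullback $f^*\cL$ has degree zero on $C_j$ for $j\notin I_\Pi$. It is therefore a product of powers of the $L_i$ with $i\in I_\Pi$. Since $f^*$ is injective on Picard groups, the $\cL_i$ form a basis of $\Pic(\Pi)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.integral}]
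The scheme $\Pi_\Z$ is flat and projective over $\Z$, with geometric fibers $\Pi_\kk$ \cite[\S5]{ap}. In particular it is normal. The construction of $Z$ in the Chevalley flag scheme gives a smooth projective $\Z$-scheme $Z_\Z$, with relative divisors $D_k$ and a birational morphism $f\colon Z_\Z\to\Pi_\Z$. By normality, $f_*\O=\O$. The formula of Corollary~\ref{c.basis} defines $L_i$ on $Z_\Z$. It is globally generated, by cohomology and base change together with Lemma~\ref{l.vanish} and Proposition~\ref{p.gg}. For $i\in I_\Pi$, the associated morphism contracts every geometric fiber of $f$, so $L_i$ descends to $\Pi_\Z$ as above.
\end{proof}

\begin{remark}\label{r.example}
Take $G=SL_4$ and $P=B$, with simple roots $\sigma_1,\sigma_2,\sigma_3$ numbered as usual. Let $u$ and $v$ have reduced words $13$ and $2132$, so that we may take $Q=21322132$. The greedy rule gives $I=I_\Pi=\{1,4\}$. The curves $\Gamma_1$ and $\Gamma_4$ have classes $\sigma_1^\vee+\sigma_2^\vee+\sigma_3^\vee$ and $\sigma_2^\vee$ in $G/B$. So for $0<a<b$, the ample line bundle $\cL_1^{\otimes a}\otimes\cL_4^{\otimes b}$ is not the restriction of any nef line bundle on $G/B$.
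\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Picard number of a Richardson variety}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X=X_u^v\subseteq G/P$, and write $X^y=\overline{ByP/P}$. The open subsets $V=X\cap BvP/P$ and $V^-=X\cap B^-uP/P$ intersect in $X^\circ$. The complement of $V$ is the union of the prime divisors $X_u^y$ with $u\le y\lessdot v$, where $\lessdot$ denotes a Bruhat cover. Each of these divisors meets $V^-$.

\begin{lemma}\label{l.divisor}
Every line bundle $\cL$ on $X$ is represented by a unique Cartier divisor $\Delta(\cL)$ supported on $X\smallsetminus V$, and $\Delta(\cL)$ is effective if $\cL$ is nef. Likewise, $\cL$ is represented by a unique divisor $\Delta^-(\cL)$ supported on $X\smallsetminus V^-$.
\end{lemma}

\begin{proof}
A one-parameter subgroup of $T$ contracts $V$ to the point $v$. Thus every point of $V$ is joined to $v$ by a map $\A^1\to V$, and all units on $V$ are constant. This gives uniqueness. By Theorem~\ref{t.main}, nef line bundles are globally generated and generate $\Pic(X)$. Choose a $T$-linearization of such a bundle, and an eigensection that does not vanish at $v$. Its zero locus is closed and $T$-invariant and misses $v$, so it misses $V$. The argument for $V^-$ is the same.
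\end{proof}

We will use the local product decomposition of Kazhdan and Lusztig \cite[Appendix]{kl}. Let $\Omega=uB^-P/P$, and let $U_u\cong\A^{\ell(u)}$ be the intersection of $U$ with the $u$-conjugate of the unipotent radical of the parabolic opposite to $P$. The action map $U_u\times B^-uP/P\to\Omega$ is an isomorphism. It identifies
\begin{equation}\label{e.product}
\begin{gathered}
\Omega\cap X^v\cong U_u\times V^-,\qquad \Omega\cap BvP/P\cong U_u\times X^\circ,\\
\Omega\cap X^y\cong U_u\times(V^-\cap X_u^y)\quad\text{for } u\le y\le v.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.rank}]
Send $\cL$ to the unit $\phi$ on $X^\circ$, defined up to a scalar, with $\dv\phi=\Delta(\cL)-\Delta^-(\cL)$. This homomorphism is injective because the two divisors have no common component.

Conversely, let $\phi$ be a unit on $X^\circ$, with order $a_y$ along $X_u^y$ for $u\le y\lessdot v$. It suffices to show that $D=\sum a_yX_u^y$ is Cartier, since $\O(D)$ is then sent to $\phi$. By \eqref{e.product}, the $B$-invariant Weil divisor $\tilde D=\sum a_yX^y$ on $X^v$ agrees on $\Omega$ with the divisor of the pullback of $\phi$. So the locus where $\tilde D$ is Cartier is an open $B$-invariant set containing $u$. It contains every cell $BxP/P$ with $u\le x\le v$, and hence contains $X$. The restriction of $\tilde D$ to $X$ is a Cartier divisor supported on $X\smallsetminus V$ that agrees with $D$ on $V^-$. It therefore equals $D$.

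By \eqref{e.product}, $U_u\times X^\circ$ is an affine open subset of $BvP/P\cong\A^{\ell(v)}$. So it is the complement of a hypersurface. The number of irreducible components of this hypersurface is the rank of $\O(X^\circ)^\times/\kk^\times$, which is $r$. Since $r=|I_\Pi|$ is independent of $\kk$, we may take $\kk=\overline\F_p$. Over the fields $\F_q$ where all components are defined, the Lang--Weil estimate gives
\[
q^{\ell(u)}R^P_{u,v}(q)=q^{\ell(v)}-r\,q^{\ell(v)-1}+O(q^{\ell(v)-3/2}),
\]
and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Projective normality}\label{s.normal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem~\ref{t.positive}, we filter a nef line bundle on a Richardson variety in $G/B$ by structure sheaves of smaller Richardson varieties. For line bundles coming from dominant weights, such filtrations are known; see Mathieu \cite{mathieu2} and Lakshmibai and Littelmann \cite{ll}. Our argument crosses one wall at a time along a generic segment, as in the alcove model of Lenart and Postnikov \cite{lp}, but it takes place in the Picard group of the Richardson variety itself.

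Fix $u\in W$. For $v\ge u$ and $\xi\in\Pic(X_u^v)_\Q$, extend Lemma~\ref{l.divisor} linearly and write
\[
\Delta_v(\xi)=\sum_{u\le y\lessdot v}\nu_y(\xi)\,X_u^y,\qquad \cF_v(\xi)=\O_{X_u^v}(\fl{\Delta_v(\xi)}).
\]
If $y=vs_\theta$ with $\theta>0$, then Chevalley's formula on $X^v$ and \eqref{e.product} give $\nu_y(\O(\lambda))=\langle\lambda,\theta^\vee\rangle$. Hence each $\nu_y\colon\Pic(X_u^v)\to\Z$ is surjective, and no two of them are proportional. Restrictions of $\xi$ are again denoted $\xi$.

\begin{lemma}\label{l.step}
If $\xi$ is nef and $\nu_y(\xi)\in\Z$, there is an exact sequence
\[
0\to\O_{X_u^v}(\fl{\Delta_v(\xi)}-X_u^y)\to\cF_v(\xi)\to\cF_y(\xi)\to0,
\]
and it is exact on global sections.
\end{lemma}

\begin{proof}
Let $f\colon Z\to X_u^v$ be a Brion resolution. Deleting one letter, say the $l$th, from the chosen reduced word for $v$ gives a reduced word for $y$. Then $D_l$ is the strict transform of $X_u^y$, and $f'=f|_{D_l}$ is a Brion resolution of $X_u^y$. For any $\zeta\in\Pic(X_u^v)_\Q$ we can write
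\[
f^*\Delta_v(\zeta)=\sum_k\mu_k(\zeta)D_k,\qquad f'^*\Delta_y(\zeta)=\sum_{k\ne l}\mu'_k(\zeta)\,D_k|_{D_l},
\]
because $f$ and $f'$ map the complements of the boundaries into the Schubert cells of $v$ and $y$. Here $\mu_l=\nu_y$.

Suppose $k\ne l$ and $D_k$ meets $D_l$. The homomorphism $\mu_k-\mu'_k\colon\Pic(X_u^v)\to\Z$ vanishes on $\ker\nu_y$. Indeed, if $\nu_y(\zeta)=0$, then $\Delta_v(\zeta)$ restricts to a Cartier divisor on $X_u^y$ that misses $ByB/B$, and this divisor is $\Delta_y(\zeta)$ by uniqueness. Since $\nu_y$ is surjective, $\mu_k-\mu'_k$ is an integer multiple of $\nu_y$. In particular $\mu_k(\xi)-\mu'_k(\xi)\in\Z$.

Put $E=f^*\Delta_v(\xi)$ and $E'=f'^*\Delta_y(\xi)$. We have just seen that the fractional part of $E$ restricts to that of $E'$. So $\O(\fl E)|_{D_l}$ and $\O(\fl{E'})$ have the same class in $\Pic(D_l)_\Q$. They are isomorphic, as $\Pic(D_l)$ is torsion-free. We obtain
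\[
0\to\O_Z(\fl E-D_l)\to\O_Z(\fl E)\to\O_{D_l}(\fl{E'})\to0.
\]
A $\Q$-Cartier divisor on a normal variety is effective if and only if its pullback to a resolution is. Hence the direct images of these three sheaves are the three sheaves in the statement. By Lemma~\ref{l.vanish}, the first sheaf has vanishing $H^1$, and this persists after tensoring with the pullback of any ample line bundle. So its $R^1f_*$ vanishes as well, and both assertions follow.
\end{proof}

\begin{proposition}\label{p.filtration}
If $\xi\in\Pic(X_u^v)_\Q$ is nef, then $\cF_v(\xi)$ has a finite filtration whose successive quotients are of the form $\O_{X_u^w}$, with $u\le w\le v$.
\end{proposition}

\begin{proof}
We use induction on $\dim X_u^v$, the case of a point being trivial. The $\nu_y$ are nonnegative on nef classes, so adding a small ample class to $\xi$ does not change $\cF_v(\xi)$. Since no two $\nu_y$ are proportional, a general such perturbation avoids the finitely many hyperplanes $a\nu_{y'}=a'\nu_y$, where $y\ne y'$ and $a\le\nu_y(\xi)$, $a'\le\nu_{y'}(\xi)$ are positive integers. Then, as $t$ runs from $0$ to $1$, the divisor $\fl{t\Delta_v(\xi)}$ increases by one prime divisor at a time. The sheaves $\cF_v(t\xi)$ form a finite filtration of $\cF_v(\xi)$ beginning with $\O_{X_u^v}$. When $X_u^y$ is added, $\nu_y(t\xi)$ is an integer, so the corresponding quotient is $\cF_y(t\xi)$ by Lemma~\ref{l.step}. Apply the induction hypothesis to these quotients.
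\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.positive}]
Theorem~\ref{t.main} and Kleiman's criterion give the descriptions of the nef and ample line bundles, and show that the nef ones are globally generated. Their higher cohomology vanishes by Lemma~\ref{l.vanish}, since $Rf_*\O_Z=\O_\Pi$.

Pulling back along $X_u^v\to\Pi$ does not change global sections of line bundles. So, to prove that multiplication is surjective, we may assume $\Pi=X_u^v\subseteq G/B$. Apply Lemma~\ref{l.step} with $\xi=\cL'$ along a chain of covers. This shows that $H^0(X_u^v,\cL')\to H^0(X_u^w,\cL')$ is surjective for all $u\le w\le v$.

Let $0=\cF_0\subset\cF_1\subset\dots\subset\cF_N=\cL$ be the filtration of Proposition~\ref{p.filtration}. We show by induction on $i$ that
\[
H^0(\cF_i)\otimes H^0(\cL')\to H^0(\cF_i\otimes\cL')
\]
is surjective. Say $\cF_i/\cF_{i-1}\cong\O_{X_u^w}$. The structure sheaves of Richardson varieties have no higher cohomology, so $H^1(\cF_{i-1})=0$. Hence the section $1$ of $\O_{X_u^w}$ lifts to some $\sigma\in H^0(\cF_i)$. Given $\tau\in H^0(\cF_i\otimes\cL')$, extend its image in $H^0(X_u^w,\cL')$ to a section $\tau'$ of $\cL'$ on $X_u^v$. Then $\tau-\sigma\tau'$ lies in $H^0(\cF_{i-1}\otimes\cL')$, which completes the induction and proves (a).

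If $\cL$ is ample, (a) shows that $\bigoplus_{d\ge0}H^0(\Pi,\cL^{\otimes d})$ is generated in degree one. Hence $\cL$ is very ample. As $\Pi$ is normal, the embedding is projectively normal.
\end{proof}

\end{document}
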